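\documentclass{llncs}

\usepackage{enumerate}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\newcounter{ctrclaim}[lemma]
\newcounter{ctrcase}[lemma]
\newcommand{\clm}[1]{\par\medskip\refstepcounter{ctrclaim}\noindent{\bfseries Claim \thectrclaim. }{\itshape #1}\\}
\newcommand{\thmcase}[1]{\par\medskip\refstepcounter{ctrcase}\noindent{\bfseries Case \thectrcase. }{\itshape #1}\\}
\newcommand{\dia}{\hfill{$\diamond$}}
\newcommand{\GI}{{\sf GI}}
\newcommand{\ssi}{\subseteq_i}
\newcommand{\cG}{{\cal G}}
\newcommand{\cP}{{\cal P}}
\newcommand{\cQ}{{\cal Q}}
\newcommand{\eps}{\varepsilon}
\newcommand{\spider}[4]{\langle #1 \mid #2 \mid #3 \mid #4\rangle}
\DeclareMathOperator{\diam}{diamond}
\DeclareMathOperator{\gem}{gem}
\DeclareMathOperator{\paw}{paw}
\DeclareMathOperator{\Iso}{Iso}

\title{Graph Isomorphism for $(H_1,H_2)$-Free Graphs: The~Complete Dichotomy}
\author{Claude}
\date{Autonomous unpublished manuscript}
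\institute{}

\begin{document}
\maketitle

\begin{abstract}
We prove that, for all graphs~$H_1$ and~$H_2$, {\sc Graph Isomorphism} on $(H_1,H_2)$-free graphs is either polynomial-time solvable or \GI-complete, and we determine which alternative holds.
Bonamy, Bousquet, Dabrowski, Johnson, Paulusma and Pierron had classified all but six cases.
We show that these six cases are all polynomial-time solvable.
A single algorithm handles them.
It combines Weisfeiler--Leman refinement, a splitting rule that exploits bounded VC-dimension, and a group-theoretic decomposition step.
\end{abstract}

\section{Introduction}

The {\sc Graph Isomorphism} problem asks whether two given graphs are isomorphic.
Babai~\cite{Ba16} gave a quasi-polynomial-time algorithm for it, but no polynomial-time algorithm is known.
Restricting the input to a graph class often has one of two outcomes.
Either the problem becomes polynomial-time solvable, as for bounded degree~\cite{Lu82} and bounded clique-width~\cite{GS15}, or it is {\em \GI-complete}, that is, polynomial-time equivalent to the general problem.

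We study classes defined by forbidden induced subgraphs.
We write $H\ssi G$ if~$H$ is isomorphic to an induced subgraph of~$G$, and we call~$G$ {\em $(H_1,\ldots,H_p)$-free} if $H_i\not\ssi G$ for every~$i$.
For one forbidden graph the answer has long been known.

\begin{theorem}[see~\cite{BC79,KS17}]
On $H$-free graphs, {\sc Graph Isomorphism} is \GI-complete unless $H\ssi P_4$, in which case it is polynomial-time solvable.
\end{theorem}

Kratsch and Schweitzer~\cite{KS17} began the classification for two forbidden graphs, and Schweitzer~\cite{Sc17} settled all but finitely many cases.
Bonamy, Bousquet, Dabrowski, Johnson, Paulusma and Pierron~\cite{BBDJPP} brought the number of open cases down to six, up to a natural equivalence that we recall in Section~\ref{sec:class}.
As far as we know, none of the six has been settled since.
The clique-width algorithm of Grohe and Schweitzer~\cite{GS15} does not dispose of them: two of the classes have unbounded clique-width, and for the other four boundedness is open~\cite{BBDJPP}.
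This leaves the following question.

\begin{quote}
{\em Is {\sc Graph Isomorphism} either polynomial-time solvable or \GI-complete on every class defined by two forbidden induced subgraphs?}
\end{quote}

\subsection*{Our Results}

We answer this question affirmatively by solving all six cases (see Section~\ref{sec:prelim} for notation).

\begin{theorem}\label{thm:six}
{\sc Graph Isomorphism} is polynomial-time solvable on $(H_1,H_2)$-free graphs, even with vertex colours, in each of the following cases:
\begin{enumerate}[(i)]
\item $H_1=K_3$ and $H_2\in\{P_7,S_{1,2,3}\}$;
\item $H_1=K_4$ and $H_2=S_{1,1,3}$;
\item $H_1=\diam$ and $H_2\in\{P_1+P_2+P_3,\;P_1+P_5\}$;
\item $H_1=\gem$ and $H_2=P_2+P_3$.
\end{enumerate}
\end{theorem}

Our algorithm (Section~\ref{sec:alg}) refines a vertex partition, complements the edges between any two cells that are densely joined, and recurses on the components of the resulting graph~$G^*$.
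The difficulty arises when~$G^*$ is connected.
In Section~\ref{sec:density} we show that, in the six classes, $G^*$ is very sparse between any two cells.
If it is also connected, then it contains long induced paths and many mutually non-adjacent copies of each of its small subgraphs.
In Section~\ref{sec:poly} we use these to prove that fixing one further vertex makes the graph fall apart completely.
Section~\ref{sec:class} states the resulting dichotomy.

Several ingredients have precedents.
The group-theoretic method is due to Luks~\cite{Lu82}.
Alternating refinement with splitting into boundedly many parts goes back to Ponomarenko~\cite{Po91}; see also~\cite{GNW23,Ne22}.
Our Lemma~\ref{lem:set} follows Miller's approach to hypergraph isomorphism~\cite{Mi83} and is related to the treatment of sets of cosets by Schweitzer and Wiebking~\cite{SW19}.
Grohe and Neuen combined complementation between colour classes with the Weisfeiler--Leman algorithm in~\cite{GN23}, and grouped vertices with similar neighbourhoods in~\cite{GN24}.
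For recent work on tournaments of bounded VC-dimension or with a forbidden subtournament, see~\cite{Ne26,RS26}.
The configurations analysed in Section~\ref{sec:poly} are close to Schweitzer's simple path encodings~\cite{Sc17} and to M\"ahlmann's flipped unions of paths~\cite{Ma25}.

\section{Preliminaries}\label{sec:prelim}

Graphs are finite and simple.
We write $G[S]$ for the subgraph induced by~$S$, $N(v)$ for the neighbourhood of~$v$, and $N[S]$ for~$S$ together with all neighbours of its vertices.
The complement of~$G$ is~$\overline{G}$, disjoint union is denoted by~$+$, and~$rG$ consists of~$r$ disjoint copies of~$G$.
A vertex is {\em complete} ({\em anti-complete}) to a set if it is adjacent to all (none) of its members.
Vertices $u,v$ are {\em twins} if $N(u)\setminus\{v\}=N(v)\setminus\{u\}$.
This is an equivalence relation, and each of its classes is a clique or an independent set.

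The path, cycle and complete graph on~$r$ vertices are $P_r$, $C_r$ and~$K_r$, and $K_{2,2,2}=\overline{3P_2}$.
The $\paw$, $\diam$ and $\gem$ are $\overline{P_1+P_3}$, $\overline{2P_1+P_2}$ and $\overline{P_1+P_4}$, respectively.
Thus a gem is a vertex that {\em dominates} (is complete to) an induced~$P_4$, and it contains a diamond.
Subdividing one edge of the star~$K_{1,r}$ once or twice gives~$K_{1,r}^+$ or~$K_{1,r}^{++}$.
The {\em claw} is~$K_{1,3}$, and~$S_{h,i,j}$ is the subdivided claw whose legs have lengths $h,i,j$.
We write $\spider{u}{A}{B}{C}$ for an induced subdivided claw with centre~$u$ and legs $A,B,C$, each listed outwards from~$u$.
The {\em bipartite complement} of a graph with a given bipartition exchanges edges and non-edges between the two sides.
Each of~$P_7$ and~$S_{1,2,3}$ is isomorphic to its bipartite complement, and both are induced subgraphs of~$S_{1,3,3}$.

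From now on~$\cG$ is one of the six classes in Theorem~\ref{thm:six}, and $H_1,H_2$ are its forbidden graphs.

\begin{lemma}\label{lem:packing}
For every $\delta>0$ there is an integer $\kappa(\delta)\geq 2$ with the following property.
If $G\in\cG$ and $Y\subseteq V(G)$, then any set of vertices whose neighbourhoods in~$Y$ pairwise differ in more than $\delta|Y|$ elements has size at most~$\kappa(\delta)$.
\end{lemma}
\begin{proof}
If the neighbourhoods in a hereditary class have unbounded VC-dimension, then the class contains all bipartite graphs, all co-bipartite graphs or all split graphs~\cite{BLLPT15}.
(By the Sauer--Shelah lemma it does not matter whether open or closed neighbourhoods are used.)
As~$H_2$ is bipartite and~$H_1$ is both co-bipartite and split, $\cG$ has bounded VC-dimension.
For set systems of bounded VC-dimension, the assertion is Haussler's packing lemma~\cite{Ha95}.\qed
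\end{proof}

\subsection{Weisfeiler--Leman Refinement}

Let~$\cP$ be a partition of~$V(G)$ into {\em cells}.
The {\em type} of a tuple of vertices records the cells of its entries and the equalities and adjacencies among them.
The $8$-dimensional Weisfeiler--Leman algorithm (WL) first partitions $V(G)^8$ by type.
In each round it replaces the class of a tuple~$\bar v$ by that class together with the multiset, over $w\in V(G)$, of the lists of classes of the eight tuples obtained by substituting~$w$ for one entry of~$\bar v$.
It stops when no class splits.
By repeating the last entry, it also classifies shorter tuples.
We call~$\cP$ {\em regular} if the resulting classes of single vertices are the cells of~$\cP$; the vertex partition output by WL is always regular.
Regular partitions have the following standard properties (see~\cite{CFI92}).

\begin{enumerate}[(W1)]
\item The number of tuples of length at most~$8$ that have a given type and have~$v$ in a given position depends only on the cell of~$v$.
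\item The class of a pair $(u,v)$ determines its type and the number of common neighbours of~$u$ and~$v$ in each cell.
It also determines the number of $u$--$v$ walks of each length in any graph whose edge relation is a union of classes.
\item The number of pairs $(x,x')$ such that $(x,v)$, $(v,x')$ and $(x,x')$ lie in three given classes depends only on the cell of~$v$.
\end{enumerate}

\subsection{Permutation Groups}

A {\em $\Gamma_t$-group} is a group whose composition factors all embed in the symmetric group of degree~$t$.
This property is preserved by subgroups, quotients and extensions.
A {\em $\Gamma_t$-coset} is a set~$\Gamma\lambda$, where~$\Gamma$ is a $\Gamma_t$-group of permutations of a finite set~$C$ and $\lambda\colon C\to C'$ is a bijection.
We also allow cosets to be empty.
Cosets are represented by generators and a representative.
Orbits, block systems, pointwise stabilisers, and kernels and preimages under actions can be computed in polynomial time~\cite{Se03}.

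\begin{lemma}[\cite{BCP82,Lu82}]\label{lem:luks}
Fix~$t$.
There is a constant~$b$ such that every primitive $\Gamma_t$-group of degree~$m$ has order at most~$m^b$.
Given a $\Gamma_t$-coset of bijections $C\to C'$ and labellings of~$C$ and~$C'$, the subcoset of label-preserving bijections can be computed in polynomial time.
\end{lemma}

We need to pass from single objects to multisets of objects.

\begin{lemma}\label{lem:set}
Fix~$t$.
Let~$\Gamma$ be a $\Gamma_t$-group of permutations of~$C$ that also acts on a set~$\Omega$, and let $A,B$ be finite multisets over~$\Omega$.
Given the cosets $T(a,b)=\{\gamma\in\Gamma\mid a^\gamma=b\}$ for all $a\in A$ and $b\in B$, we can compute $\{\gamma\in\Gamma\mid A^\gamma=B\}$ in time polynomial in $|C|+|A|+|B|$.
\end{lemma}
\begin{proof}
We may assume that for each $a\in A$ some $T(a,b)$ is non-empty, as otherwise the answer is empty.
Then we also know $T(a,a')=T(a,b)T(a',b)^{-1}$ for $a,a'\in A$.

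For $D\subseteq C$, let~$\Gamma_{(D)}$ be the pointwise stabiliser of~$D$ in~$\Gamma$.
Let~$[a]_D$ be the $\Gamma_{(D)}$-orbit of~$a$, and let~$[A]_D$ be the multiset of the orbits~$[a]_D$ with $a\in A$.
Call $\gamma\in\Gamma$ {\em $D$-good} if $[A]_D=[B^{\gamma^{-1}}]_D$.
A $D$-good element is $D'$-good for every $D'\subseteq D$, and we seek the $C$-good elements.
Whether~$\gamma$ is $\emptyset$-good does not depend on~$\gamma$ and can be read from the input; we assume that it is.
If a subgroup~$\Delta$ leaves~$D$ invariant, then it normalises~$\Gamma_{(D)}$ and so permutes its orbits.
For $\theta\in\Delta$ and $\sigma\in\Gamma$, the element~$\theta\sigma$ is then $D$-good if and only if $([A]_D)^\theta=[B^{\sigma^{-1}}]_D$.
Hence the $D$-good elements of~$\Delta\sigma$ form a coset.

We solve the following task recursively.
We are given a coset $\Delta\sigma\subseteq\Gamma$ of $D$-good elements, where~$D$ is $\Delta$-invariant, and a non-empty $\Delta$-invariant set $W\subseteq C\setminus D$.
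We must find the $(D\cup W)$-good elements of~$\Delta\sigma$.
Initially $\Delta\sigma=\Gamma$, $D=\emptyset$ and $W=C$.

If~$\Delta$ is intransitive on~$W$, we process its orbits one after another, each time keeping the subcoset found and adding the orbit to~$D$.
If~$\Delta$ is transitive and $|W|>1$, we find a system of $m\geq 2$ blocks on which~$\Delta$ acts primitively.
The kernel of this action has index at most~$m^b$.
For each of its cosets in~$\Delta\sigma$ we process the~$m$ blocks one after another, and we return the union of the results.
By induction there are at most $|W|^{b+1}$ calls with a one-element set.

Suppose that $|W|=1$ and let $E=D\cup W$.
Let~$\Omega'$ be the set of $\Gamma_{(E)}$-orbits contained in some~$[a]_D$ with $a\in A$.
Since~$\Gamma_{(E)}$ has index at most~$|C|$ in~$\Gamma_{(D)}$, we can list~$\Omega'$ using at most $|A||C|$ representatives of the form~$a^\gamma$.
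We can also compare representatives: $[a^\gamma]_E=[b^{\gamma'}]_E$ if and only if $\gamma^{-1}T(a,b)\gamma'$ contains an element that fixes~$E$ pointwise.
As all of~$\Delta\sigma$ is $D$-good, $\Delta$ preserves~$[A]_D$ and so acts on~$\Omega'$.
Moreover, $[A]_E$ and $[B^{\sigma^{-1}}]_E$ are multisets over~$\Omega'$.
We apply Lemma~\ref{lem:luks} to the action of~$\Delta$ on $C\cup\Omega'$, with multiplicities as labels.\qed
\end{proof}

We also apply Lemma~\ref{lem:set} to cosets~$\Gamma\lambda$, by identifying the two domains through~$\lambda$.

\section{The Algorithm}\label{sec:alg}

Let $G\in\cG$ and let~$\cP$ be regular.
For cells~$X$ and~$Y$, possibly equal, and $x,x'\in X$, let
\[
\rho(X,Y)=\frac{|N(x)\cap Y|}{|Y|}\qquad\text{and}\qquad d_Y(x,x')=\frac{|(N(x)\setminus N(x'))\cap Y|}{|Y|}.
\]
By (W1), the {\em density} $\rho(X,Y)$ does not depend on~$x$, and double counting gives $\rho(X,Y)=\rho(Y,X)$.
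It follows that the neighbourhoods of~$x$ and~$x'$ in~$Y$ differ in exactly $2d_Y(x,x')|Y|$ vertices, so~$d_Y$ is a pseudometric on~$X$.

Fix $\delta>0$, to be chosen in Section~\ref{sec:poly}, and let $t=\kappa(\delta)$.
Let $R(X,Y)$ be the graph on~$X$ in which~$x$ and~$x'$ are adjacent if $d_Y(x,x')\leq\delta$.
By Lemma~\ref{lem:packing} it has at most~$t$ components.
We call~$\cP$ {\em $\delta$-stable} if it is regular and every $R(X,Y)$ is connected.
The {\em stabilisation} of a partition is the $\delta$-stable partition obtained by alternating two operations until nothing changes: run WL, and split each cell~$X$ according to the components of all the graphs $R(X,Y)$.

For $u\in X$ and $v\in Y$, put $f(u,v)=1$ if $\rho(X,Y)>1/2$ and $f(u,v)=0$ otherwise.
The {\em flip}~$G^*$ is obtained from~$G$ by reversing the adjacency of every two distinct vertices $u,v$ with $f(u,v)=1$.

Given partitioned graphs $(G,\cP)$ and $(H,\cQ)$ from~$\cG$ and a $\Gamma_t$-coset~$\Lambda$ of bijections $\cP\to\cQ$, let $\Iso(\Lambda)$ be the subcoset of those bijections that are induced by an isomorphism from~$G$ to~$H$.

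\begin{lemma}\label{lem:stabilise}
In polynomial time we can either conclude that $\Iso(\Lambda)=\emptyset$, or compute the stabilisations $\cP',\cQ'$ and a $\Gamma_t$-coset~$\Lambda'$ of bijections $\cP'\to\cQ'$ such that every element of~$\Lambda'$ induces an element of~$\Lambda$, and $\Iso(\Lambda)$ is the image of $\Iso(\Lambda')$.
\end{lemma}
\begin{proof}
We stabilise both partitions in parallel, which takes polynomially many steps.
We maintain a $\Gamma_t$-coset of bijections between the objects (cells, classes of tuples, and the triples below) created so far for~$G$ and those created for~$H$.
It will contain the map induced by every isomorphism that induces an element of~$\Lambda$.
If it becomes empty, we stop.

Each class created by WL has a description that distinguishes it from the other new classes.
An initial class is described by its type.
A later class is described by the old class containing it and the multiplicity of each $8$-tuple of old classes in its multiset.
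These descriptions are labellings of a set of polynomial size on which the current coset acts.
Lemma~\ref{lem:luks} finds the elements that map one given description to another.
Lemma~\ref{lem:set} then finds the elements that map the set of descriptions for~$G$ onto the set for~$H$.
Each such element extends uniquely to the new classes, so we again have a $\Gamma_t$-coset.

For a splitting step we first create the triples $(X,Y,K)$, where~$K$ is a component of $R(X,Y)$.
By Lemma~\ref{lem:luks} we keep only those elements that preserve the number of components for each pair $(X,Y)$.
We extend them to the triples in all ways compatible with their action on the pairs.
The kernel of this extension is a direct product of symmetric groups of degree at most~$t$, so we still have a $\Gamma_t$-coset.
A new cell is described by the old cell containing it and the set of triples $(X,Y,K)$ for which~$K$ contains it, and we proceed as before.

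All these constructions commute with isomorphisms, and every description records the old class or cells from which it arose.
Hence the restriction of the final coset to~$\cP'$ is as required.\qed
\end{proof}

We compute $\Iso(\Lambda)$ as follows.
If $|V(G)|\neq|V(H)|$ we return~$\emptyset$, and if both graphs have one vertex we return~$\Lambda$.
Otherwise we perform Step~1, followed by Step~2 or Step~3.

\medskip
\noindent{\bfseries Step 1.}
Using Lemma~\ref{lem:stabilise}, replace both partitions by their stabilisations.
Using Lemma~\ref{lem:luks}, keep only those elements of the coset that preserve all densities.

\medskip
\noindent{\bfseries Step 2} {\em ($G^*$ is disconnected).}
Let $V_1,V_2,\ldots$ and $W_1,W_2,\ldots$ be the vertex sets of the components of~$G^*$ and~$H^*$.
Let~$\Lambda_{ij}$ consist of those $\lambda\in\Lambda$ for which some isomorphism $G[V_i]\to H[W_j]$ maps $X\cap V_i$ onto $\lambda(X)\cap W_j$ for every cell~$X$.
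To compute it, take the elements that map the cells meeting~$V_i$ onto the cells meeting~$W_j$, restrict them to these cells, recurse on~$G[V_i]$ and~$H[W_j]$, and take the preimage of the answer.

An isomorphism that induces an element of~$\Lambda$ is also an isomorphism from~$G^*$ to~$H^*$.
Conversely, adjacency in~$G$ between different components of~$G^*$ is given by~$f$, which~$\Lambda$ preserves.
Thus $\lambda\in\Iso(\Lambda)$ if and only if there is a bijection~$\pi$ between the components with $\lambda\in\Lambda_{i\pi(i)}$ for all~$i$.
We find these~$\lambda$ by Lemma~\ref{lem:set}, taking for~$\Omega$ the isomorphism types of graphs whose vertices are labelled with cells.

\medskip
\noindent{\bfseries Step 3} {\em ($G^*$ is connected).}
Choose a vertex~$v$ of~$G$.
Its cell has more than one vertex, since a vertex that forms a cell is isolated in~$G^*$.
For each $w\in V(H)$ whose cell has the same size, take the elements of~$\Lambda$ that map the cell of~$v$ to that of~$w$, make~$\{v\}$ and~$\{w\}$ new cells that correspond to each other, and recurse.
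Return the union of the answers, read as maps $\cP\to\cQ$.

\begin{lemma}\label{lem:time}
The algorithm is correct.
It runs in polynomial time on inputs for which Step~3 occurs at most once on each branch of the recursion.
\end{lemma}
\begin{proof}
Correctness was shown above.
Let $n=|V(G)|=|V(H)|$.
Each call takes polynomial time, apart from its recursive calls.
Step~2 reduces the number of vertices, so the depth is at most $n+1$.
In Step~2 we have $\sum_{i,j}|V_i||W_j|=|V(G)||V(H)|$, and Step~3 makes at most~$n$ calls.
By induction the recursion has at most~$n^3$ leaves.\qed
\end{proof}

\section{Densities in Stable Partitions}\label{sec:density}

Let $F=C_5$ if $H_1=K_3$, let $F=K_{2,2,2}$ if $H_1=K_4$, and let $F=P_4$ if~$H_1$ is the diamond or the gem.
A partition is {\em admissible} if every cell induces an $F$-free graph.
Admissibility is inherited by refinements and by induced subgraphs.
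The next lemma shows that fixing six vertices suffices to achieve it.
For $(K_3,P_7)$-free graphs, the structure around a~$C_5$ was exploited earlier in~\cite{BCG21}.

\begin{lemma}\label{lem:start}
Every connected $G\in\cG$ has a set~$Q$ of at most six vertices such that $G-N[Q]$ is $F$-free.
Moreover, $G[N(v)]$ is $F$-free for every vertex~$v$.
\end{lemma}
\begin{proof}
Adding a dominating vertex to~$F$ creates an~$H_1$, which proves the second statement.
If $F=P_4$ and~$G$ is $(P_2+P_3)$-free, let~$Q$ be an edge (or $V(G)$ if there is none).
If $H_2=P_1+H'$ and $H'\ssi G$, let~$Q$ induce~$H'$, so that $N[Q]=V(G)$.
Thus if $F=P_4$, we may assume that~$G$ is $(\gem,P_5)$-free.

If~$G$ is $F$-free, take $Q=\emptyset$.
Otherwise let~$Q$ induce~$F$.
Let~$K$ be a component of $G-N[Q]$, and let $u\in N[Q]\setminus Q$ have a neighbour in~$K$.
As~$F$ is connected, it suffices to show that~$K$ is $F$-free.

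Suppose that $F\neq C_5$.
We may assume that~$u$ is not complete to~$K$, so there is an induced path $upp'$ with $p,p'\in K$.
If $F=P_4$, then~$u$ is not complete to~$Q$, so there is an induced path $q'qu$ with $q,q'\in Q$, and $q'qupp'$ is a~$P_5$.
If $F=K_{2,2,2}$, then~$u$ is anti-complete to one part $\{a,a'\}$ of~$Q$, as~$G$ is $K_4$-free.
For a neighbour $q\in Q$ of~$u$ we obtain $\spider{q}{a}{a'}{upp'}$.
Both outcomes are contradictions.

Suppose that $F=C_5$.
If no induced~$P_4$ in $G[K\cup\{u\}]$ starts at~$u$, then every vertex of~$K$ is within distance~$2$ of~$u$ in this graph.
As~$G$ is $K_3$-free, both distance layers are then independent, so~$K$ is bipartite.
Otherwise let $upp'p''$ be such a path.
Label the cycle on~$Q$ as $c_1\cdots c_5$ so that $N(u)\cap Q$ is~$\{c_1\}$ or $\{c_1,c_3\}$.
Then $p''p'puc_1c_5c_4$ is a~$P_7$.
Also, $\spider{c_1}{c_2}{c_5c_4}{upp'}$ or $\spider{u}{c_3}{c_1c_5}{pp'p''}$, respectively, is an~$S_{1,2,3}$.
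This is a contradiction in both classes.\qed
\end{proof}

Given $x_1,x_2,x_3\in X$, let~$Y_{110}$ be the set of vertices of~$Y$ adjacent to~$x_1$ and~$x_2$ but not to~$x_3$, and define~$Y_\sigma$ similarly for other binary words~$\sigma$.

\begin{lemma}\label{lem:triple}
Let $0<\eps<1/2$, $\gamma=\eps/10$ and $c=\gamma/(2\kappa(\gamma))$.
Let~$\cP$ be a $\delta$-stable partition of $G\in\cG$ with $\delta\leq\gamma$.
If $\eps<\rho(X,Y)<1-\eps$, then there are $x_1,x_2,x_3\in X$ for which each of $Y_{100},Y_{110},Y_{011},Y_{001},Y_{111}$ has at least~$c|Y|$ vertices.
\end{lemma}
\begin{proof}
Write $\rho=\rho(X,Y)$ and $d=d_Y$, and fix $x\in X$.
The average of $d(x,x')$ over $x'\in X$ is $\rho(1-\rho)>\eps/2$, so $d(x,x')>2\gamma$ for some~$x'$.
As $R(X,Y)$ is connected, there is a sequence $x=z_0,\ldots,z_L=x'$ in which consecutive distances are at most~$\gamma$.
Take a shortest one.
Its terms of even index are pairwise at distance more than~$\gamma$, so $L\leq 2\kappa(\gamma)$ and $\gamma+Lc\leq 2\gamma$.

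Let~$j$ be least with $d(z_0,z_j)>\gamma+jc$, and put $(x_1,x_2,x_3)=(z_0,z_{j-1},z_j)$.
Then $d(x_1,x_3)$ exceeds both $d(x_1,x_2)$ and $d(x_2,x_3)$ by at least~$c$.
We have
\[
|Y_{100}|+|Y_{110}|=d(x_1,x_3)|Y|,\quad |Y_{100}|\leq d(x_1,x_2)|Y|,\quad |Y_{110}|\leq d(x_2,x_3)|Y|.
\]
Hence~$Y_{100}$ and~$Y_{110}$ have size at least~$c|Y|$.
Exchanging~$x_1$ and~$x_3$ gives the same for~$Y_{001}$ and~$Y_{011}$.
Finally, $|Y_{111}|/|Y|\geq\rho-d(x_2,x_1)-d(x_2,x_3)\geq\eps-3\gamma\geq c$.\qed
\end{proof}

\begin{lemma}\label{lem:density}
Let $0<\eps<1/2$.
If~$\delta$ is sufficiently small, then in every admissible $\delta$-stable partition of a graph $G\in\cG$, every density is at most~$\eps$ or at least $1-\eps$.
\end{lemma}
\begin{proof}
Suppose that $\eps<\rho(X,Y)<1-\eps$.
Take $c,x_1,x_2,x_3$ from Lemma~\ref{lem:triple}, and assume that $\delta\leq c/100$.
Some edge of $R(X,Y)$ joins vertices with different neighbourhoods in~$Y$, so $|Y|\geq 1/\delta$.
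Likewise $|X|\geq 1/\delta$.

Let $\eta=c/24$ and $B_i=\{x\in X\mid d_Y(x,x_i)\leq\eta\}$.
These three balls are disjoint.
All balls of radius~$\eta$ in~$X$ have the same size by (W2) and (W3), and at most~$\kappa(\eta)$ of them cover~$X$.
Hence $|B_i|\geq|X|/\kappa(\eta)$.
If we select at most six vertices from $B_1\cup B_2\cup B_3$, then all but $c|Y|/2$ vertices of~$Y$ have the same adjacency to each selected vertex as to the centre of its ball.
In particular, after replacing each~$x_i$ by any vertex of~$B_i$, the five sets of Lemma~\ref{lem:triple} still have size at least $c|Y|/2$.
We allow such a replacement in the following claim, and write $Y_1,Y_2,Y_3,Y_4$ for $Y_{100},Y_{110},Y_{011},Y_{001}$.

\clm{\label{clm:config}The following cannot both hold: $x_1,x_2,x_3$ are pairwise non-adjacent, and any five subsets of $Y_1\cup\cdots\cup Y_4$ of size at least $c|Y|/6$ have distinct, pairwise non-adjacent representatives.}
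Suppose that both hold.
We obtain an induced path $y_1x_1y_2x_2y_3x_3y_4$ with $y_i\in Y_i$, together with a vertex $y_1'\in Y_1$ whose only neighbour on the path is~$x_1$.
This graph contains $P_7$, $P_1+P_5$, $P_2+P_3$ and~$S_{1,1,3}$.
It also contains $P_1+P_2+P_3$, namely $x_2+x_3y_4+y_1x_1y_1'$.

It remains to treat $(K_3,S_{1,2,3})$-free graphs.
Walk from~$x_2$ to~$x_1$ in $R(X,Y)$.
Let~$z$ be the first vertex whose adjacency differs from that of~$x_2$ on at least $c|Y|/6$ vertices of some~$Y_i$.
Each step changes at most $2\delta|Y|$ adjacencies, so~$z$ agrees with~$x_2$ on at least $c|Y|/6$ vertices of every~$Y_j$.
In particular, $z$ has neighbours in~$Y_2$ and~$Y_3$, and so it is anti-complete to $\{x_1,x_2,x_3\}$ by $K_3$-freeness.
Choose pairwise non-adjacent $y_j\in Y_j$ such that~$z$ and~$x_2$ disagree on~$y_i$ only.
By reversing the path, we may assume that $i\in\{1,3\}$.
If $i=1$ we find $\spider{y_3}{x_2}{x_3y_4}{zy_1x_1}$, and if $i=3$ we find $\spider{y_2}{z}{x_1y_1}{x_2y_3x_3}$.\dia

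\thmcase{\label{case:equal}$X=Y$.}
Let $F=P_4$.
Then~$G[X]$ or its complement is disconnected.
Two vertices in different components of that graph are at $d_X$-distance $\rho(X,X)$ or $1-\rho(X,X)$, respectively.
Both values exceed~$\delta$, so $R(X,X)$ is disconnected, a contradiction.

Let $F=C_5$.
Then~$G[X]$ has no cycle of length~$3$ or~$5$.
A vertex $m\in Y_{111}$ is adjacent to all of $x_1,x_2,x_3$, so these are pairwise non-adjacent.
An edge~$yy'$ within $Y_1\cup\cdots\cup Y_4$ would give a closed walk $yx_imx_jy'y$ of length~$5$.
So there is no such edge, contrary to Claim~\ref{clm:config}.

Let $F=K_{2,2,2}$.
As~$G$ is $K_4$-free, $G[X]$ does not contain~$K_{2,2,2}$ even as a subgraph.
For small~$\delta$ we can select two vertices from each~$B_i$.
Let~$Y'_\sigma$ be the part of~$Y_\sigma$ on which all six agree with their centres.
The pairs from~$B_1$ and~$B_3$ are complete to~$Y'_{111}$, so they are not complete to each other.
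Let $x\in B_1$ and $x'\in B_3$ be non-adjacent selected vertices.
The set $Y'_{110}\cup Y'_{111}\cup Y'_{011}$ is complete to the pair from~$B_2$, so it contains no $4$-cycle and spans $O(|X|^{3/2})$ edges~\cite{KST54}.
Its three parts have size at least $c|X|/2$, and $|X|\geq 1/\delta$.
For small~$\delta$, a random choice therefore gives distinct, pairwise non-adjacent vertices $y,y'\in Y'_{110}$, $m\in Y'_{111}$ and $y''\in Y'_{011}$.
Now $\spider{x}{y}{y'}{mx'y''}$ is an~$S_{1,1,3}$, a contradiction.

\thmcase{$X\neq Y$.}
Let $\eps'=\min\{c/100,\,1/(10\kappa(\eta))\}$.
By Case~\ref{case:equal} applied to~$\eps'$, for small~$\delta$ both $\rho(X,X)$ and $\rho(Y,Y)$ are within~$\eps'$ of~$0$ or~$1$.
By symmetry we may assume that if either is close to~$1$, then $\rho(X,X)$ is.
In~$G^*$, a vertex of~$X$ has at most $\eps'|X|$ neighbours in~$X$, and the same holds for~$Y$.
Choosing greedily, we can thus replace each~$x_i$ by a vertex of~$B_i$ so that the three are pairwise non-adjacent in~$G^*$.
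Likewise, any five subsets of~$Y$ of size at least $c|Y|/6$ have distinct representatives that are pairwise non-adjacent in~$G^*$.

If both densities are close to~$0$, this contradicts Claim~\ref{clm:config}.
Otherwise $x_1,x_2,x_3$ form a triangle in~$G$, and a greedy choice also gives a~$K_4$ in~$G[X]$.
Choose $y_i\in Y_i$ pairwise non-adjacent in~$G^*$.
If $\rho(Y,Y)$ is close to~$0$, then~$x_2$ dominates the induced path $y_2x_1x_3y_3$.
If it is close to~$1$, then~$x_1$ dominates the induced path $y_1y_2x_2x_3$.
Thus~$G$ contains both a~$K_4$ and a gem, and so it contains~$H_1$, a contradiction.\qed
\end{proof}

\section{New Polynomial-Time Results}\label{sec:poly}

Fix $\eps=10^{-7}$, and fix~$\delta$ as in Lemma~\ref{lem:density}.
A partitioned graph $(G,\cP)$ with $G\in\cG$ is {\em irreducible} if it has at least two vertices, $\cP$ is admissible and $\delta$-stable, and~$G^*$ is connected.
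It is {\em thin} if, for every vertex~$v$ and every cell~$Y$, the $G^*$-neighbours of~$v$ in~$Y$ lie in at most~$32$ twin classes of~$G$.
This is a variant of bounded colour valence (see~\cite{Sc17}).
We will show that all irreducible graphs are thin, which is useful for the following reason.

\begin{lemma}\label{lem:finish}
Let $(G,\cP)$ be irreducible and thin.
Make a vertex~$v$ into a new cell and let~$\cP'$ be the stabilisation of the result.
Then the flip of~$G$ with respect to~$\cP'$ has no edges.
\end{lemma}
\begin{proof}
Let~$G^*$ denote the flip with respect to~$\cP$.
Call a cell of~$\cP'$ {\em good} if its vertices are pairwise twins; the cell~$\{v\}$ is good.
Suppose that an edge of~$G^*$ joins a good cell~$X$ to another cell~$Y$ of~$\cP'$.
Then $\rho(X,Y)\in\{0,1\}$, so~$X$ is complete to~$Y$ in~$G^*$.
Hence~$Y$ meets $k\leq 32$ twin classes, and by (W2) and (W3) it meets each in $|Y|/k$ vertices.

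If $k\geq 2$, then there are $y,y'\in Y$ and a third vertex~$z$ adjacent to~$y$ but not to~$y'$.
This vertex is adjacent to all twins of~$y$ other than itself, and to no twin of~$y'$.
So it has at least $|Y|/64$ neighbours and at least $|Y|/64$ non-neighbours in~$Y$, contrary to Lemma~\ref{lem:density}.
Thus~$Y$ is good.

As~$G^*$ is connected, all cells of~$\cP'$ are good.
The density between distinct cells is therefore~$0$ or~$1$.
Each cell is an independent set or a clique, and by Lemma~\ref{lem:density} a clique cell with at least two vertices has density greater than~$1/2$.
So the flip removes every edge.\qed
\end{proof}

\subsection{Copies and Tails}

Let $(G,\cP)$ be irreducible, and let~$N^*$ denote neighbourhoods in~$G^*$.
By Lemma~\ref{lem:density}, every vertex has at most $\eps|Y|$ $G^*$-neighbours in each cell~$Y$.
Some vertex has at least one, so $|Y|\geq 1/\eps$.
Consequently,
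\begin{equation}\label{eq:sparse}
|N^*[S]\cap Y|\leq 2\eps|S||Y|\quad\text{for every set~$S$ and every cell~$Y$.}
\end{equation}
A {\em copy} of a tuple of vertices is a tuple of the same type.

\begin{lemma}\label{lem:copies}
Any tuples of total length at most~$8$ have copies that are pairwise disjoint and anti-complete in~$G^*$.
\end{lemma}
\begin{proof}
Choose the copies in turn, uniformly at random.
By (W1), each entry is uniformly distributed over its cell.
If~$S$ is the set of vertices chosen earlier, then by~\eqref{eq:sparse} the new copy meets~$N^*[S]$ with probability at most $128\eps<1$.\qed
\end{proof}

A {\em tail} for a set~$T$ is an induced path $q_1\cdots q_9$ of $G^*-T$ in which~$q_1$, and no other vertex, has a $G^*$-neighbour in~$T$.
The next proof ends with the path argument of Gy\'arf\'as~\cite{Gy87}.

\begin{lemma}\label{lem:tail}
Every non-empty set~$T$ of at most~$600$ vertices that is connected in~$G^*$ has a tail.
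\end{lemma}
\begin{proof}
We work in~$G^*$.
If some vertex is at distance at least~$9$ from~$T$, we use a shortest path.
Otherwise the diameter is at most~$618$.
Fix a cell~$X$.
Choose $x,x'\in X$ independently and uniformly, and then choose a shortest $x$--$x'$ path uniformly.
Writing~$\sigma$ for the number of shortest paths, the probability that~$v$ is the vertex at distance~$i$ from~$x$ on this path is
\[
\frac{1}{|X|^2}\sum\frac{\sigma(x,v)\,\sigma(v,x')}{\sigma(x,x')},
\]
where the sum is over all $x,x'\in X$ such that~$v$ lies on a shortest $x$--$x'$ path at distance~$i$ from~$x$.
By (W2) and (W3), this depends only on~$i$ and the cell of~$v$.
So by~\eqref{eq:sparse}, if $|S|\leq 609$, then the path meets~$N^*[S]$ with probability at most $619\cdot 609\cdot 2\eps<1/2$.
It follows that $G^*-N^*[S]$ has a component~$K(S)$ that contains more than half of~$X$.
Note that $K(S')\subseteq K(S)$ whenever $S\subseteq S'$.

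Let $K_0=K(T)$, and choose $q_1\in N^*[T]\setminus T$ with a neighbour in~$K_0$.
Suppose that $q_1,\ldots,q_i$ have been chosen and that~$q_i$ has a neighbour in~$K_{i-1}$.
Then $K_i=K(T\cup\{q_1,\ldots,q_i\})$ is a proper subset of the connected set~$K_{i-1}$, so some $q_{i+1}\in K_{i-1}\setminus K_i$ has a neighbour in~$K_i$.
This vertex is adjacent to~$q_i$ and anti-complete to $T\cup\{q_1,\ldots,q_{i-1}\}$.
Continuing in this way gives a tail.\qed
\end{proof}

Suppose that $(G,\cP)$ is not thin.
Then some vertex~$v$ has~$33$ $G^*$-neighbours that lie in one cell and are pairwise not twins.
For each two of them, take a third vertex adjacent to exactly one of the two in~$G$, and hence in~$G^*$.
All these vertices form a set~$T$, connected in~$G^*$, with $|T|\leq 34+\binom{33}{2}<600$.
Let~$J$ be the subgraph of~$G^*$ induced by~$T$ and a tail for~$T$.
We call~$J$ a {\em witness}.
In it, the~$33$ chosen neighbours of~$v$ have pairwise different neighbourhoods in~$T$.

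\medskip
We use the following conventions for the rest of this section.
A vertex~$u$ is {\em looped} if $f(u,u)=1$.
An edge~$uv$ of~$G^*$ is {\em real} if $f(u,v)=0$, in which case it is an edge of~$G$, and {\em virtual} otherwise.
We name the vertices of an induced path of~$G^*$ by $1,2,3,\ldots$.
Subscripts $a,b,c,d,e$ indicate copies supplied by Lemma~\ref{lem:copies}; only the vertices actually displayed need to be copied.
All subgraphs exhibited with subscripts are induced subgraphs of~$G$, and can be checked by the following rule.

\begin{quote}
The vertices~$u_a$ and~$v_b$ are adjacent in~$G$ if and only if $f(u,v)=1$, except that this is reversed when $a=b$ and~$uv$ is an edge of~$G^*$.
\end{quote}

\noindent
In particular, if $H_1\in\{K_3,K_4\}$, then no vertex is looped.

\subsection{The Triangle-Free Cases}

We consider two conditions on an irreducible graph.
\begin{enumerate}[({A}1)]
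\item There is no vertex~$x$ and edge~$uv$ of~$G^*$ with $f(x,u)=f(x,v)=1$.
\item Every induced path~$123$ of~$G^*$ has $f(1,3)=0$.
\end{enumerate}
The next lemma also serves for the diamond-free classes.
Its last step is a simple instance of the structure that Lozin~\cite{Lo02} found in $S_{1,2,3}$-free bipartite graphs.

\begin{lemma}\label{lem:layers}
Let $(G,\cP)$ be irreducible, with no looped vertex, and suppose that {\rm (A1)} holds.
Let $H\in\{P_7,S_{1,2,3}\}$ and suppose that~$G$ is $H$-free.
\begin{enumerate}[(i)]
\item The edges of an induced path of~$G^*$ are all real or all virtual.
\item If {\rm (A2)} holds and~$G$ is $K_3$-free or $P_9$-free, then $(G,\cP)$ is thin.
\end{enumerate}
\end{lemma}
\begin{proof}
Note that~$G$ contains neither~$S_{1,3,3}$ nor its bipartite complement.
Let~$123$ be an induced path of~$G^*$ with~$12$ real and~$23$ virtual.
Then $f(1,3)=0$ by (A1), and $\spider{2_c}{1_c}{3_b2_a1_a}{3_a2_b1_b}$ is an~$S_{1,3,3}$.
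This proves~(i).

For~(ii), we first show that $f(x,1)=f(x,3)$ for every induced path~$123$ of~$G^*$ and every vertex~$x$.
If not, then $f(x,2)=0$ by (A1).
Orient the path so that $f(x,1)=1$ if its edges are real, and $f(x,1)=0$ if they are virtual.
In the first case we obtain $\spider{x_d}{1_a}{1_b2_b3_b}{1_c2_c3_c}$.
In the second case the same eight vertices induce its bipartite complement.
Both are impossible.

Now suppose that~$J$ is a witness, and let~$L_i$ be the set of vertices at distance~$i$ from~$q_9$ in~$J$.
By the previous paragraph, for each~$x$ the value $f(x,w)$ with $w\in L_i$ depends only on the parity of~$i$.
Hence~$f$ is~$0$ between layers of equal parity, and has a constant value~$\tau$ between layers of different parity.
If $\tau=0$, then $J=G[V(J)]$; as~$J$ contains a~$P_9$, the graph~$G$ must then be $K_3$-free.
If $\tau=1$, then by (A1) no edge of~$J$ lies within a layer, so~$J$ is the bipartite complement of the bipartite graph $G[V(J)]$.
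In both cases~$J$ is $(K_3,H)$-free.
As~$J$ contains a~$P_7$, we have $H=S_{1,2,3}$.

We show by induction that~$L_i$ is complete to~$L_{i+1}$ in~$J$.
This is clear for $i\leq 8$, where $|L_i|=1$.
For $i\geq 9$, take a path $uu_1u_2u_3$ with $u\in L_{i-1}$ and $u_j\in L_{i-1-j}$.
Since~$u$ is complete to~$L_i$, this layer is independent.
If $z\in L_{i+1}$ were adjacent to $y\in L_i$ but not to $y'\in L_i$, then~$J$ would contain $\spider{u}{y'}{yz}{u_1u_2u_3}$.
This completes the induction.
Thus all layers are independent, and vertices in the same layer have the same neighbourhood in~$J$.
The neighbours of~$v$ lie in at most two layers, so~$J$ is not a witness.\qed
\end{proof}

\begin{lemma}\label{lem:K3}
If $H_1=K_3$, then every irreducible graph is thin.
\end{lemma}
\begin{proof}
For an edge~$uv$ of~$G^*$, one of $v_a,v_b$ is adjacent to~$u_a$ in~$G$.
If $f(x,u)=f(x,v)=1$, then~$x_c$ completes a triangle.
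So (A1) holds.
If an induced path~$123$ of~$G^*$ has $f(1,3)=1$, then both its edges are real by (A1), and $1_a2_a3_a$ is a triangle.
So (A2) holds, and Lemma~\ref{lem:layers} applies.\qed
\end{proof}

\subsection{The Gem-Free and Diamond-Free Cases}

An edge~$uv$ of~$G^*$ is {\em uniform} if $f(u,u)=f(v,v)=f(u,v)$.

\begin{lemma}\label{lem:uniform}
Let $(G,\cP)$ be irreducible and let~$uv$ be a non-uniform edge of~$G^*$.
Then three copies of $(u,v)$ contain an induced~$P_4$ of~$G$.
If~$G$ is gem-free, then no vertex~$x$ has $f(x,u)=f(x,v)=1$.
\end{lemma}
\begin{proof}
Reversing all three values of~$f$ complements the graph on the copies, and~$P_4$ is self-complementary.
So we may assume that~$uv$ is real and~$u$ is looped.
The path is $u_cu_av_av_b$ if~$v$ is looped and $v_au_au_bv_b$ otherwise.
If $f(x,u)=f(x,v)=1$, then~$x_d$ dominates it.\qed
\end{proof}

In particular, in a gem-free graph a virtual edge with a looped end is uniform: take~$x$ to be that end.

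\begin{lemma}\label{lem:gem}
If $(H_1,H_2)=(\gem,P_2+P_3)$, then there is no irreducible graph.
\end{lemma}
\begin{proof}
Suppose that $(G,\cP)$ is irreducible.

\clm{\label{clm:gem1}Let~$123$ be an induced path of~$G^*$ with~$1$ looped and~$12$ real.
Then~$23$ is real, $3$ is looped, and $f(x,1)=f(x,3)$ for every~$x$.}
Suppose that $f(1,3)=0$.
If~$23$ is uniform and real, we find $2_a3_a+1_b1_c2_c$.
Otherwise copies of $(2,3)$ contain a~$P_3$, either by Lemma~\ref{lem:uniform} or in the form $2_a2_b3_a$, and the edge $1_d1_e$ completes a $P_2+P_3$.
Hence $f(1,3)=1$.

By Lemma~\ref{lem:uniform}, $f(x,1)=1$ implies $f(x,2)=0$.
Taking $x=3$ shows that~$23$ is real.
If $f(x,1)=1$ and $f(x,3)=0$, then~$1_a$ dominates $2_a3_a1_bx_c$.
So $f(x,1)=1$ implies $f(x,3)=1$, and taking $x=3$ shows that~$3$ is looped.
The converse implication follows by reversing the path.\dia

\clm{\label{clm:gem2}No induced path $12345$ of~$G^*$ has~$1$ looped and~$12$ real.}
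Apply Claim~\ref{clm:gem1} to~$123$.
If~$34$ is virtual, then~$4$ is looped and $f(1,4)=1$, so $f(2,4)=0$ by Lemma~\ref{lem:uniform}.
Then~$1_a$ dominates $2_a3_a4_b4_a$.
So~$34$ is real and Claim~\ref{clm:gem1} applies to~$345$.
Thus~$f$ is~$1$ within $\{1,3,5\}$ and~$0$ between $\{1,3,5\}$ and $\{2,4\}$.
Now~$3_a$ dominates $2_a1_a5_a4_a$ if $f(2,4)=0$, and $2_a4_a5_a3_b$ otherwise.\dia

\clm{No vertex is looped.}
By Lemma~\ref{lem:tail}, a looped vertex starts an induced path $12\cdots 7$ of~$G^*$.
By Claim~\ref{clm:gem2} and the remark after Lemma~\ref{lem:uniform}, we find in turn that $12,23,34$ are virtual and that $2,3,4$ are looped.
If $f(1,3)=0$, then~$2_c$ dominates $1_a2_b2_a3_b$.
So $f(1,3)=1$, and similarly $f(2,4)=1$.
Now~$2_c$ dominates $3_a1_a4_a2_a$ if $f(1,4)=1$, and $1_a3_b2_a4_b$ otherwise.\dia

\medskip
Let~$123$ be any induced path of~$G^*$.
If $f(1,3)=0$, then~$G$ contains one of the following:
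\[
\begin{array}{ll}
1_a2_a+1_b2_b3_b&\text{if both edges are real,}\\
1_a2_a+2_b3_a2_c&\text{if~$12$ is real and~$23$ is virtual (or symmetrically),}\\
1_b2_a+1_a2_b3_a\quad&\text{if both edges are virtual.}
\end{array}
\]
Hence $f(1,3)=1$.
Virtual edges are now non-uniform, so by Lemma~\ref{lem:uniform} the edges~$12$ and~$23$ are not both virtual.

Next suppose that~$1234$ is an induced path of~$G^*$ with~$12$ and~$34$ real.
We have $f(1,3)=f(2,4)=1$.
Write $\{a,b\}=\{g,h\}$, where~$2_a$ is adjacent to~$3_h$ and not to~$3_g$.
If $f(1,4)=1$, then~$1_a$ dominates $3_g4_g2_a3_h$.
If $f(1,4)=0$, then we find $2_a4_c+1_d3_g1_e$.
So there is no such path.

Finally, take an induced path of~$G^*$ with edges $e_1,\ldots,e_5$, which exists by Lemma~\ref{lem:tail}.
Some~$e_i$ with $i\leq 2$ is real.
Then~$e_{i+2}$ is virtual, so~$e_{i+1}$ and~$e_{i+3}$ are both real, a contradiction.\qed
\end{proof}

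\begin{lemma}\label{lem:diamond}
If $H_1=\diam$, then every irreducible graph is thin.
\end{lemma}
\begin{proof}
Let $(G,\cP)$ be irreducible.
If $f(x,y)=1$, then~$x$ and~$y$ are both looped or both unlooped, since otherwise $x_a,x_b,y_c,y_d$ induce a diamond.

We verify (A1).
Suppose that $f(x,u)=f(x,v)=1$ for an edge~$uv$ of~$G^*$.
By Lemma~\ref{lem:uniform} this edge is uniform.
If it is virtual, then $u_a,u_b,v_a,x_c$ induce a diamond.
If it is real, then~$x$ is unlooped and $u_a,v_a,x_b,x_c$ induce a diamond.
So (A1) holds.
In particular, every edge of~$G^*$ with a looped end is real.

If~$123$ is an induced path of~$G^*$ with~$1$ looped, then $f(1,3)=0$.
Indeed, otherwise both edges are real by (A1), and $1_a,2_a,3_a,1_b$ induce a diamond.

\thmcase{Every vertex is looped.}
Suppose that~$v$ has two $G^*$-neighbours $y,y'$ in one cell.
Then $f(y,y')=1$, and~$yy'$ is not an edge of~$G^*$ because it would be virtual.
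The path $yvy'$ contradicts the previous paragraph.
Hence $(G,\cP)$ is thin.

\thmcase{There are both looped and unlooped vertices.}
By Lemma~\ref{lem:tail} there is an induced path~$123$ of~$G^*$ with~$1$ looped, so $f(1,2)=f(1,3)=0$.
We exhibit both possibilities for~$H_2$.
If~$2$ is looped, let $x=3$ if~$3$ is unlooped, and let~$x$ be any unlooped vertex otherwise.
Then~$f$ vanishes between~$x$ and $\{1,2,3\}$.
The graph~$G$ contains the following.
\[
\begin{array}{l|l|l}
&\;P_1+P_5&\;P_1+P_2+P_3\\\hline
\text{$2$ looped}&\;x_e+1_b1_a2_a2_c3_c\;&\;x_e+1_a1_b+2_c2_d3_d\\
\text{$2$ unlooped, $23$ real}&\;2_e+2_b1_b1_a2_a3_a&\;2_e+2_a3_a+1_b1_c2_c\\
\text{$23$ virtual}&\;1_d+2_a3_b2_c3_a2_b&\;2_a+1_d1_e+2_b3_a2_c
\end{array}
\]
So this case does not occur.

\thmcase{No vertex is looped.}
Both possibilities for~$H_2$ are induced subgraphs of~$S_{1,2,3}$ and of~$P_9$.
By Lemma~\ref{lem:layers}, it suffices to verify (A2).
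By (A1), an induced path~$123$ of~$G^*$ with $f(1,3)=1$ has two real edges.
It then yields $2_d+2_a1_a3_b1_c2_c$, so we are done if $H_2=P_1+P_5$.

Let $H_2=P_1+P_2+P_3$.
It is enough to show that~$G^*$ has no real edge.
An induced path~$123$ with real edges has $f(1,3)=1$, as otherwise we find $1_c+1_a2_a+1_b2_b3_b$.
An induced path~$1234$ with real edges would thus have $f(1,3)=f(2,4)=1$, and $f(1,4)=0$ by (A1), so its vertices would induce a diamond in~$G$.
By Lemma~\ref{lem:layers}(i), every induced path of~$G^*$ on four vertices therefore has only virtual edges.

Suppose that~$uv$ is a real edge, and take a tail for $\{u,v\}$, say with~$q_1$ adjacent to~$u$ in~$G^*$.
If~$q_1$ is not adjacent to~$v$ in~$G^*$, then $vuq_1q_2$ is an induced path with a real edge.
If it is, then the paths $uq_1q_2q_3$ and $vq_1q_2q_3$ give $f(q_1,u)=f(q_1,v)=1$, contrary to (A1).\qed
\end{proof}

\subsection{The $(K_4,S_{1,1,3})$-Free Case}

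\begin{lemma}\label{lem:K4}
If $(H_1,H_2)=(K_4,S_{1,1,3})$, then every irreducible graph is thin.
\end{lemma}
\begin{proof}
Let $(G,\cP)$ be irreducible, and recall that no vertex is looped.
The {\em pattern} of a vertex~$x$ on a path is the sequence of values $f(x,w)$ as~$w$ runs along the path.
An induced path of~$G^*$ is {\em pure} if~$f$ vanishes on all pairs of its vertices.

\clm{\label{clm:patterns}No vertex has pattern $1000$ on an induced~$P_4$ of~$G$.
No vertex has pattern $100$, $001$ or $010$ on a pure path~$123$.}
In the first situation, two copies of the vertex extend the path to an~$S_{1,1,3}$.
If~$x$ has pattern~$100$ on~$123$, we find $\spider{x_d}{1_a}{1_b}{1_c2_c3_c}$, and~$001$ is symmetric.
If it has pattern~$010$, we find $\spider{2_a}{1_a}{3_a}{x_c2_b1_b}$.\dia

\clm{\label{clm:virtual}An induced path~$123$ of~$G^*$ with a virtual edge has $f(1,3)=1$.}
Suppose that $f(1,3)=0$ and that~$23$ is virtual.
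We find $\spider{2_a}{1_a}{3_b}{3_c2_b1_b}$ if~$12$ is real, and $\spider{2_b}{1_a}{3_a}{1_c2_a1_b}$ if~$12$ is virtual.\dia

\clm{\label{clm:inner}If an induced path of~$G^*$ has a virtual edge other than its first and last edges, then all its edges are virtual.}
It suffices to exclude an induced path~$1234$ with~$12$ real and~$23$ virtual.
By Claim~\ref{clm:virtual} it has $f(1,3)=f(2,4)=1$.
Write $\{4_a,4_b\}=\{y,y'\}$, where~$3_a$ is adjacent to~$y$ and not to~$y'$.
If $f(1,4)=1$, then $1_c,2_c,3_a,y$ form a~$K_4$.
Otherwise~$1$ has pattern $1000$ on the induced path $3_a\,y\,2_a\,y'$ of~$G$.\dia

\clm{\label{clm:real}If~$yz$ is a real edge on which~$x$ has pattern~$10$ and~$x'$ has pattern~$01$, then $f(x,x')=1$.}
Otherwise~$x'$ has pattern $1000$ on the induced path $z_ay_ax_by_c$ of~$G$.\dia

\clm{\label{clm:pure}If all edges of an induced path of~$G^*$ are real, then its internal vertices form a pure path.}
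Let $12345$ be a subpath, and suppose that $f(2,4)=1$.
If $f(1,3)=1$, then Claim~\ref{clm:real}, applied to the edge~$23$, gives $f(1,4)=1$, and so $1,2,3,4$ form a~$K_4$ in~$G$.
Thus~$123$ is pure, and by symmetry so is~$345$.
Now exclude the pattern~$010$ three times: for~$4$ on~$123$, for~$2$ on~$345$ and for~$5$ on~$123$.
This gives $f(1,4)=f(2,5)=f(1,5)=1$, so $1_a,2_a,4_b,5_b$ form a~$K_4$.

Hence any three consecutive internal vertices form a pure path.
By Claim~\ref{clm:patterns}, a pattern on the internal vertices that contains~$00$ consists of zeros only.
The pattern of each internal vertex contains~$00$, at itself and a neighbour, so the claim follows.\dia

\medskip
Suppose, for contradiction, that~$J$ is a witness, with $v$, $T$ and $q_1,\ldots,q_9$ as in its definition.

\thmcase{$q_2q_3$ is virtual.}
By Claim~\ref{clm:inner}, every induced path of~$J$ that contains the tail has only virtual edges.
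As~$G$ is $K_4$-free, two of the~$33$ chosen neighbours of~$v$, say~$y$ and~$y'$, are non-adjacent in~$G$.
They lie in the same cell, so $f(y,y')=0$.
Thus $yvy'$ is an induced path of~$G^*$, and its edges are real by Claim~\ref{clm:virtual}.

Take a shortest path in~$J$ from~$q_9$ to $\{y,v,y'\}$, and let~$u$ be its last vertex outside this set.
If~$u$ is not complete to $\{y,v,y'\}$ in~$J$, then the path from~$q_9$ to~$u$ extends to an induced path that ends with one of the real edges $vy,vy'$, which is impossible.
So~$uy$ and~$uy'$ are edges of~$J$, and they are virtual.
The path $yuy'$ contradicts Claim~\ref{clm:virtual}.

\thmcase{$q_2q_3$ is real.}
For $w\in T$, let $w=w_0,w_1,\ldots,w_m=q_9$ be a shortest path in~$J$.
By Claim~\ref{clm:inner}, the edges of $w_1\cdots w_{m-1}$ are real.
By Claim~\ref{clm:pure}, $w_2\cdots w_{m-2}$ is pure.
This path contains $P=q_2\cdots q_7$.

Call a vertex {\em light} if its pattern on~$P$ consists of zeros, and {\em heavy} otherwise.
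By Claim~\ref{clm:patterns}, a light vertex has only zeros on every pure path that contains~$P$.
By the same claim, a heavy vertex has at most one zero on any three consecutive vertices of~$P$.

\clm{\label{clm:heavy}No edge of~$G^*$ joins two heavy vertices.}
Let~$yz$ be such an edge.
Some copies of~$y$ and~$z$ are adjacent in~$G$.
As~$G$ is $K_4$-free, no two consecutive vertices of~$P$ both have pattern~$11$ on~$yz$.
So at least three of the six vertices of~$P$ have another pattern.
On the other hand, each of~$y$ and~$z$ has at most two zeros on~$P$.
It follows that there are $p,p',p''\in V(P)$ with patterns $10$, $01$ and~$11$ on~$yz$, respectively.
If~$yz$ is real, then Claim~\ref{clm:real} gives $f(p,p')=1$, although~$P$ is pure.
If~$yz$ is virtual, then~$p$ has pattern $1000$ on the induced path $y_ap''_bz_ap'_c$ of~$G$.\dia

\medskip
On each of the shortest paths above, $w_1$ is light.
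Indeed, if $w_0w_1$ is real, this follows from Claim~\ref{clm:pure}.
If it is virtual, then $f(w_0,w_2)=1$ by Claim~\ref{clm:virtual}, so~$w_0$ is heavy and Claim~\ref{clm:heavy} applies.
Thus $w_1\cdots w_{m-2}$ is pure, and if~$w_0$ is light then so is $w_0\cdots w_{m-2}$.
Let~$L$ be the set of light vertices in $T\cup\{q_1,\ldots,q_7\}$.
Every vertex of~$L$ lies on a pure path within~$L$ that contains~$P$.
Hence~$f$ vanishes on all pairs from~$L$, and $G[L]=G^*[L]$ is connected.

We claim that~$G[L]$ is claw-free.
A claw would lie in $T\cup\{q_1,q_2\}$, and so at distance at least~$5$ from~$q_7$.
Let $u_1,u_2,u_3,u_4$ be the first vertices outside the claw on a shortest path in~$G[L]$ from the claw to~$q_7$.
If~$u_1$ is adjacent to two leaves, then these leaves and $u_1,\ldots,u_4$ induce an~$S_{1,1,3}$.
Otherwise~$u_1$ misses two leaves.
These, the centre of the claw, and the first three further vertices on a shortest path from the centre to~$u_3$ induce an~$S_{1,1,3}$.
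So~$G[L]$ is $(K_{1,3},K_4)$-free.
Since the Ramsey number $R(3,3)$ is~$6$, its maximum degree is at most~$5$.

Let $y\in T$ be heavy.
Its $G^*$-neighbours in~$T$ lie in~$L$ by Claim~\ref{clm:heavy}, and we claim that they are pairwise adjacent.
If two of them, $z$ and~$z'$, are not, then $f(z,z')=0$, so $zyz'$ is pure by Claim~\ref{clm:virtual}.
Some vertex of~$P$ has pattern~$010$ on this path, contrary to Claim~\ref{clm:patterns}.

If~$v$ is heavy, it therefore has at most three $G^*$-neighbours in~$T$, a contradiction.
So $v\in L$.
The~$33$ chosen neighbours of~$v$ lie in one cell, and at most five of them are light, so all are heavy.
The $G^*$-neighbourhood in~$T$ of each consists of~$v$ and some of the at most five neighbours of~$v$ in~$L$.
This allows only~$32$ different neighbourhoods, so~$J$ is not a witness.\qed
\end{proof}

\subsection{Proof of Theorem~\ref{thm:six}}

Let $G,H\in\cG$ be vertex-coloured graphs.
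By comparing components, we may assume that both are connected.
By exhaustive search we find a set~$Q$ for~$G$ as in Lemma~\ref{lem:start}.
Make each vertex of~$Q$ a cell, and partition the other vertices by colour and neighbourhood in~$Q$.
By Lemma~\ref{lem:start}, this partition is admissible.

For each of the polynomially many colour-preserving injections $Q\to V(H)$, form the corresponding partition of~$H$.
If matching the cells by their descriptions gives a bijection~$\lambda$, run the algorithm of Section~\ref{sec:alg} with $\Lambda=\{\lambda\}$.
The graphs are isomorphic if and only if some run returns a non-empty answer.

All partitions that arise on the side of~$G$ are admissible.
So whenever Step~3 is reached, the current partitioned graph is irreducible.
By Lemmas~\ref{lem:K3}, \ref{lem:gem}, \ref{lem:diamond} and~\ref{lem:K4}, it is thin.
By Lemma~\ref{lem:finish}, each call made in Step~3 either stops in Step~1 or finds an edgeless flip, in which case Step~2 reduces it to single vertices.
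Hence Step~3 occurs at most once on each branch, and the running time is polynomial by Lemma~\ref{lem:time}.\qed

\section{Classifying the Complexity of {\sc Graph Isomorphism} for $(H_1,H_2)$-Free Graphs}\label{sec:class}

Following~\cite{BBDJPP}, two classes, each defined by an unordered pair of forbidden graphs, are {\em equivalent} if one pair can be turned into the other by repeatedly complementing both graphs, or replacing~$K_3$ by the paw or the paw by~$K_3$.
Equivalence preserves both polynomial-time solvability and \GI-completeness of {\sc Graph Isomorphism}~\cite[Section~6]{BBDJPP}.

\begin{theorem}\label{thm:dichotomy}
Let~${\cal C}$ be a class defined by two forbidden induced subgraphs.
{\sc Graph Isomorphism} is polynomial-time solvable on~${\cal C}$ if~${\cal C}$ is equivalent to the class of $(H_1,H_2)$-free graphs, where one of the following holds for some $r\geq 1$:
\begin{enumerate}[(i)]
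\item $H_1\ssi P_4$ or $H_2\ssi P_4$;
\item $\overline{H_1}\ssi K_{1,r}+P_1$ and $H_2\ssi K_{1,r}+P_1$;
\item $\overline{H_1}\ssi rP_1+P_3$ and $H_2\ssi rP_1+P_3$;
\item $H_1\ssi K_r$ and $H_2\ssi 2K_{1,r}$, $K_{1,r}^+$ or~$P_5$;
\item $H_1\ssi K_4$ and $H_2\ssi S_{1,1,3}$;
\item $H_1\ssi\paw$ and $H_2\ssi P_7$, $S_{1,2,3}$ or $K_{1,r}^{++}+P_1$;
\item $H_1\ssi\diam$ and $H_2\ssi P_1+P_2+P_3$ or $P_1+P_5$;
\item $H_1\ssi\gem$ and $H_2\ssi P_1+P_4$, $P_2+P_3$ or~$P_5$;
\item $H_1\ssi\overline{2P_1+P_3}$ and $H_2\ssi P_2+P_3$ or~$P_5$.
\end{enumerate}
In all other cases, {\sc Graph Isomorphism} is \GI-complete on~${\cal C}$.
\end{theorem}
\begin{proof}
The two theorems of~\cite[Section~6]{BBDJPP} establish the following.
The problem is polynomial-time solvable for the list obtained from ours by these changes:
\begin{itemize}
\item delete~(v);
\item in~(vi), replace~$P_7$ and~$S_{1,2,3}$ by $P_2+P_4$, $P_6$ and~$S_{1,2,2}$;
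\item in~(vii), replace both graphs by $P_1+2P_2$;
\item in~(viii), delete $P_2+P_3$.
\end{itemize}
It is \GI-complete for every class that is equivalent neither to a class on that list nor to one of the six classes of Theorem~\ref{thm:six}.

Every entry that we have added describes subclasses of a class equivalent to one of those six, so it is polynomial-time solvable by Theorem~\ref{thm:six}.
Conversely, our list includes the six classes.
It also includes the whole earlier list, because $P_2+P_4\ssi P_7$, $P_6\ssi P_7$, $S_{1,2,2}\ssi S_{1,2,3}$ and $P_1+2P_2\ssi P_1+P_5$.
All remaining classes are therefore \GI-complete.\qed
\end{proof}

\section{Conclusions}

We have shown that the six cases left open in~\cite{BBDJPP} are polynomial-time solvable, which completes the dichotomy for two forbidden induced subgraphs.
The exponent of our running time depends on~$\kappa(\delta)$ and is very large, so practical algorithms for these classes remain to be found.

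Our structural results concern stable partitions and give no bound on clique-width.
The five open cases for boundedness of clique-width listed in~\cite{BBDJPP} are thus not decided here, although {\sc Graph Isomorphism} is now polynomial-time solvable on all five classes.
Finally, the algorithm of Section~\ref{sec:alg} and Lemma~\ref{lem:triple} use only that the class is hereditary and has bounded VC-dimension.
They may therefore help to decide whether the dichotomy extends to every finite set of forbidden induced subgraphs.

\end{document}
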